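# Decoupled linear schemes of every order for poroelasticity with nonlinear permeability and arbitrary coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altmann and Maier proved first-order convergence of a decoupled linear scheme for Biot's equations with dilatation-dependent permeability, provided the coupling is weak. We remove the restrictions on both the order and the coupling. For every $k$ and every coupling strength we give a scheme of order $k$ that needs one elasticity solve and one linear flow solve per step. We prove fully discrete error estimates with no relation between time step and mesh size. For the schemes based on BDF1–BDF6 we determine the exact stability threshold. We also show that our predictor constant has the smallest possible order of growth in the coupling strength.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. Let $H=L^2(\Omega)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $V\subset H^1(\Omega)^d$ and $H^1_0(\Omega)\subset Q\subset H^1(\Omega)$ be closed subspaces, with $\|\nabla q\|$ an equivalent norm on $Q$. On $[0,T]$ we consider

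$$
\begin{aligned}
a(u,v)-(\alpha p,\operatorname{div}v)&=\langle f,v\rangle &&(v\in V),\\
\langle \dot m,q\rangle+(\kappa(\operatorname{div}u)\nabla p,\nabla q)&=\langle g,q\rangle &&(q\in Q),
\end{aligned}
\qquad m=\alpha\operatorname{div}u+c_0p. \tag{1}
$$

The elasticity form $a$ is symmetric, bounded and coercive on $V$. The coefficients $\alpha$ and $c_0=1/M\ge0$ belong to $L^\infty(\Omega)$. The permeability $\kappa:\mathbb R\to[\kappa_-,\kappa_+]\subset(0,\infty)$, which absorbs the viscosity, is Lipschitz.

If $\inf c_0>0$, the *coupling strength* is

$$
\omega_*=\sup_{0\ne v\in V,\ 0\ne q\in Q}\frac{(\alpha q,\operatorname{div}v)^2}{a(v,v)\,(c_0q,q)} .
$$

For constant coefficients, Lamé parameters $\lambda,\mu$ and $V=H_0^1(\Omega)^d$, one has $\omega_*=\alpha^2M/(\lambda+2\mu)$. Indeed,
$$a(v,v)=\mu\|\nabla v\|^2+(\lambda+\mu)\|\operatorname{div}v\|^2\ge(\lambda+2\mu)\|\operatorname{div}v\|^2,$$
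with equality when $v$ is the gradient of a test function.

### Known results

*Nonlinear permeability.* Altmann and Maier [1] lag the pressure in the elasticity equation by one step. They prove order one under a weak coupling condition that implies $\omega_*\le1$, which they state for constant coefficients as $\alpha^2M/\mu\le1$. They also need a step-size restriction and regularity of an auxiliary delay system that depends on the step size. Iterative fixed-stress splitting for the nonlinear model is analysed in [2]. See also [3] for a decoupled scheme for a nonlinear Biot model.

*Linear problem, weak coupling.* Semi-explicit BDF schemes were analysed for orders one to three in [4, 5, 6], and up to order six by Akrivis, Chen and Yu [7]. Order $k$ requires coupling strength at most $1/(2^k-1)$, and [7] shows that this is necessary for general elliptic–parabolic systems. The Runge–Kutta versions [8] lead to the same bounds.

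*Linear problem, strong coupling.* One can use inner iterations. Their number depends on the coupling strength in [9] (orders one and two), and on a step-size-dependent tolerance in [10] (orders up to five). Without iteration, the explicit fixed-stress scheme converges with order one [11]. Second-order splittings are given in [12, 13].

To my knowledge, no convergence result of order above two was known for a scheme with one solve per subproblem at arbitrary coupling strength, even for constant $\kappa$.

### What is new

1. We obtain **every order at every coupling strength for the nonlinear problem (1)**, with two linear solves per step and no mesh-ratio condition (Theorem 1). With inf-sup stable spaces, $c_0=0$ is allowed.
2. For orders one and two there are such schemes with **no step-size restriction**. In particular, the scheme of [1] converges whenever $\omega_*\le1$, with no assumption on a delay system.
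3. For $k\le6$, the barrier $1/(2^k-1)$ is replaced by $1/(\beta^k-1)$, where $\beta\in(1,2]$ can be chosen freely. This threshold is **exact for Biot's system itself** (Theorem 2).
4. Our best predictor has error constant $O(\omega^{k/2})$ at coupling strength $\omega$. This **order of growth is optimal** among stable linear predictors (Theorem 3).

There are two new devices. One is a recursive pressure predictor. The other, not needed for item 2, is a pointwise limiter on the change of the permeability between steps.

The energy argument uses multipliers in the sense of Nevanlinna and Odeh [14]. The reduction to two extreme coupling values, the initialization of the predictor, and the role of the point $\zeta=-1$ follow [7]. Relaxation was used within a time step in [9], whereas we use it across time steps. The optional weight $\ell$ below is a fixed-stress stabilization.

## 2. The schemes and the results

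Fix $k\ge1$. Let $\tau=T/N$ with $N\ge k$, let $t_n=n\tau$, and write $\Delta y^n=y^n-y^{n-1}$. Sequences vanish at negative indices. A power series $\Psi(\zeta)=\sum_j\Psi_j\zeta^j$ acts on sequences by $(\Psi y)^n=\sum_j\Psi_jy^{n-j}$.

### The predictor

Choose $\sigma\in(0,1]$ and a type $s\in\{1,2\}$. Put

$$
\theta=\frac{1-\sigma}{1+\sigma},\qquad
r(\zeta)=\frac{(1-\zeta)(1-\theta^s\zeta)}{(1-\theta\zeta)^2},\qquad
\beta=r(-1)=1+\sigma^s,
$$

and let $G=(r/(1-\zeta))^k$ and $E=1-r^k$. Define

$$
\hat y^n=y^n-\sum_{j=k}^nG_{n-j}\,\Delta^ky^j. \tag{2}
$$

For $n<k$ we have $\hat y^n=y^n$. For $n\ge k$, the value $\hat y^n$ depends only on $y^0,\dots,y^{n-1}$, because $G_0=1$. If $y^0=\dots=y^{k-1}=0$, then $\hat y=Ey$.

Since $G$ is rational, (2) is evaluated by a recursion with $O(k)$ stored vectors. For $k=s=1$ it reads $\hat y^n=\theta\hat y^{n-1}+(1-\theta)y^{n-1}$. For $\sigma=1$ it is polynomial extrapolation.

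### The spaces and the coupling bound

Let $V_h\subset V$ and $Q_h\subset Q$ be arbitrary closed subspaces. The choice $V_h=V$, $Q_h=Q$ is allowed. Define $T_h:H\to V_h$ by
$$a(T_hq,v)=(\alpha q,\operatorname{div}v)\qquad(v\in V_h).$$
The operator $S_h=\alpha\operatorname{div}T_h$ is self-adjoint and uniformly bounded on $H$, and

$$
(S_hq,q)=\sup_{0\ne v\in V_h}\frac{(\alpha q,\operatorname{div}v)^2}{a(v,v)}. \tag{3}
$$

Choose $\ell\in L^\infty(\Omega)$ with $\inf\ell>0$, and $\omega>0$, such that $W=c_0+S_h-\ell$ satisfies

$$
0\le(Wq,q)\le\omega\,(\ell q,q)\qquad(q\in Q_h). \tag{C}
$$

There are two standard choices.

- If $\inf c_0>0$, take $\ell=c_0$ and any $\omega\ge\omega_*$. This works for all spaces.
- If the inf-sup condition $(S_hq,q)\ge b_0\|q\|^2$ holds on $Q_h$ with $b_0>0$, take $\ell=c_0+b_0$ and $\omega=\sup_h\|S_h\|/b_0$. This $\omega$ is independent of $c_0\ge0$.

### The time derivative

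Put
$$\mathcal Dy^n=\Delta y^n+\sum_{j=2}^k\frac1j\Delta^j\tilde y^n ,$$
where $\tilde y$ and the parameters are chosen in one of two ways.

**Method (B).** Here $k\le6$, $s\in\{1,2\}$ and $\tilde y=y$, so that $\mathcal D/\tau$ is the BDF$k$ derivative. We require

$$
\omega(\beta^k-1)\le1. \tag{4}
$$

**Method (F).** Here $k\ge2$ is arbitrary, $s=1$ and $\tilde y=\hat y$. We require

$$
\beta^{2k}\Big[(k2^{k-1}\sigma)^2+\Big(\frac{\omega}{1+\omega}\Big)^2\Big]<1. \tag{5}
$$

These are conditions on the free parameter $\sigma$. For any $\omega$, both hold once $\sigma$ is small. For example, $\sigma^s=1/(k(1+\omega))$ gives $\beta^k\le e^{1/(1+\omega)}\le1+1/\omega$, which is (4).

### The scheme

Let $p^0,\dots,p^{k-1}\in Q_h$ be given. Find $u^n\in V_h$ and $p^n\in Q_h$ such that, for all $v\in V_h$ and $q\in Q_h$,

$$
\begin{aligned}
a(u^n,v)&=(\alpha\hat p^n,\operatorname{div}v)+\langle f(t_n),v\rangle &&(n\ge0),\\
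m^n&=\alpha\operatorname{div}u^n+c_0\hat p^n+\ell(p^n-\hat p^n)&&(n\ge0),\\
(\mathcal Dm^n,q)+\tau(\kappa^n\nabla p^n,\nabla q)&=\tau\langle g(t_n),q\rangle&&(n\ge k).
\end{aligned} \tag{6}
$$

The coefficient is either $\kappa^n=\kappa(\operatorname{div}u^n)$ or its *limited* version with parameter $\varepsilon>0$. The latter is defined pointwise by

$$
\kappa^0=\kappa(\operatorname{div}u^0),\qquad
\kappa^n=\operatorname{median}\{e^{-\varepsilon}\kappa^{n-1},\ \kappa(\operatorname{div}u^n),\ e^{\varepsilon}\kappa^{n-1}\}. \tag{7}
$$

In both cases $\kappa_-\le\kappa^n\le\kappa_+$.

At step $n\ge k$, the first equation in (6) determines $u^n$, and hence $\kappa^n$. The quantity $\mathcal Dm^n$ is a positive multiple of $\ell p^n$ plus known terms. So the last equation is a linear, symmetric, coercive problem for $p^n$. Method (B) with $k=\sigma=1$, $\ell=c_0$ and no limiter is the scheme of [1].

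### Results

We assume that (1) has a solution with

$$
u\in C([0,T];V),\quad p\in C([0,T];Q),\quad \sup_t\|\nabla p(t)\|_{L^\infty}<\infty,\quad p,m\in W^{k+1,1}(0,T;H). \tag{R}
$$

For method (B), the condition on $m$ may be replaced by $m\in H^{k+1}(0,T;Q^*)$.

Let $R_h$ be the $a$-orthogonal projection onto $V_h$. For any $\Pi\in C([0,T];Q_h)$, put

$$
\mathcal E=\tau^k+\max_{j<k}\|p^j-p(t_j)\|+\|u-R_hu\|_{W^{1,1}(V)}+\|p-\Pi\|_{W^{1,1}(H)}+\|p-\Pi\|_{C(Q)} .
$$

**Theorem 1.** *Assume (C), (R), and one of the following.*

*(a) Method (B) is used with $s=1$, $k\le2$ and $\kappa^n=\kappa(\operatorname{div}u^n)$. The step size is arbitrary.*

*(b) Method (B) or (F) is used with the limiter (7). The map $t\mapsto\log\kappa(\operatorname{div}u(t))\in L^\infty(\Omega)$ is $K$-Lipschitz for some $K>0$, and $2K\tau\le\varepsilon\le\varepsilon_0$. Here $\varepsilon_0>0$, given by (12), depends only on the method and on $\omega$.*

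*Then*

$$
\max_{n\le N}\big(\|u^n-u(t_n)\|_V+\|p^n-p(t_n)\|\big)+\Big(\tau\sum_{n=k}^N\|\nabla(p^n-p(t_n))\|^2\Big)^{1/2}\le C\,\mathcal E .
$$

*The constant $C$ is independent of $\tau$, $\varepsilon$, $V_h$, $Q_h$, $\Pi$ and the starting values. It involves a lower bound for $\ell$, but none for $c_0$.*

**Remarks.**

1. In (b), the choice $\varepsilon=\sqrt{\tau/T}$ is admissible for all $\tau\le\tau_0$, with $\tau_0$ independent of the mesh. So neither $K$ nor $\varepsilon_0$ has to be known. For constant $\kappa$ the limiter is inactive and every $\tau$ is admissible.
2. Take Lagrange elements of degree $j$ on shape-regular meshes, $u,p\in W^{1,1}(0,T;H^{j+1})$, and accurate starting values. Then $\mathcal E=O(\tau^k+h^j)$. The fully discrete bound sketched in [1] has an additional term $h^2/\sqrt\tau$.
3. In place of $\nabla p\in L^\infty$, the proof in [1] uses the inequality
$$|((\kappa(\operatorname{div}u)-\kappa(\operatorname{div}v))\nabla p,\nabla q)|\le L\|p\|_Q\|u-v\|_V\|q\|_Q.$$
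This does not follow from Lipschitz continuity of $\kappa$. In case (a) we use $\nabla p\in L^\infty$ only to obtain such a bound along the exact solution. So (a) also holds under that hypothesis of [1].

**Theorem 2 (the threshold is exact).** *Let $\kappa$ be constant, $\inf c_0>0$ and $\ell=c_0$. Use the formulas of method (B), but suppose that $\omega_*(\beta^k-1)>1$. Let $V_h$ and $Q_h$ be finite-dimensional and approximate every element of $V$ and $Q$ as $h\to0$.*

*Then there are $c>0$ and $R>1$ with the following property. For all sufficiently small $h$ and $\tau$, there is $q\in Q_h$ with $\|q\|=1$ such that zero starting values, $f=0$, $g(t_k)=q$ and $g(t_n)=0$ for $n>k$ give*
$$\max_{n\le N}\|p^n\|\ge c\,\tau R^{T/\tau}.$$

If instead $\omega_*(\beta^k-1)\le1$, Lemma 8 bounds the same quantity by $C\tau$.

For the scheme of [1] with constant coefficients and Dirichlet conditions, the exact condition is therefore $\alpha^2M\le\lambda+2\mu$. For the parameters $\lambda=\mu=M=1$ of [1, §4.3], this reads $\alpha\le\sqrt3$. There the theory required $\alpha\le1$, and instability was observed near $\alpha=2$.

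The error of the predictor is governed by $\Gamma=\sum_j|G_j|$; see (14).

**Theorem 3 (optimal growth of the predictor constant).** *For $s=2$ and $\sigma^2=1/(k(1+\omega))$, condition (4) holds and $\Gamma=(k(1+\omega))^{k/2}$.*

*Conversely, let $E=1-(1-\zeta)^kG$, where $G$ is any power series with $G_0=1$ and $\Gamma<\infty$. If $1+\omega'E$ has no zero in $|\zeta|<1$ for any $\omega'\in[0,\omega]$, then $\Gamma\ge\frac12(\omega/8)^{k/2}$.*

The hypothesis of the converse is necessary for stability on the scalar problems $(1+\omega')\dot p+p=g$. Indeed, the scheme then has symbol $\delta(1+\omega'E)+\tau$, where $\delta$ is the symbol of $\mathcal D$. By Hurwitz's theorem, a zero inside the disc persists for small $\tau$ and causes geometric growth.

Theorem 3 concerns $\Gamma$ only. We do not claim that the full constant in Theorem 1 depends optimally on $\omega$.

## 3. Multipliers

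Let $\mathcal A$ be the set of functions that are holomorphic near the closed unit disc and have real Taylor coefficients. In Sections 3 and 4, $t$ denotes an angle. The first lemma is a form of Szegő's inequality.

**Lemma 4.** *Let $0\ne\Psi\in\mathcal A$ satisfy $\operatorname{Re}\Psi\ge0$ on $|\zeta|=1$. Then there is $\gamma>0$, depending only on $\Psi$, such that*
$$\sum_{n=0}^JB((\Psi y)^n,y^n)\ge\gamma\,B(y^J,y^J)$$
*for every symmetric positive semidefinite bilinear form $B$, every sequence $y$ and every $J$.*

*Proof.* By diagonalizing $B$ on the span of $y^0,\dots,y^J$, we reduce to real scalar sequences.

On the circle, $\operatorname{Re}\Psi$ is real-analytic. It does not vanish identically, since otherwise $\Psi$ would be an imaginary constant and hence zero. So $\log\operatorname{Re}\Psi$ is integrable. Let $\gamma$ be the exponential of its mean.

Put $Y(\zeta)=\sum_{n\le J}y^n\zeta^n$. Parseval's identity, Jensen's inequality and Jensen's formula give, with integrals over the circle,

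$$
\sum_{n=0}^J(\Psi y)^ny^n=\frac1{2\pi}\int\operatorname{Re}\Psi\,|Y|^2\ge\gamma\exp\Big(\frac1{2\pi}\int\log|Y|^2\Big)\ge\gamma|y^J|^2.\qquad\square
$$

**Lemma 5.** *Let $\Phi_0,\Phi_1\in\mathcal A$ satisfy the following conditions.*

*(i) For $0<t<\pi$, the segment from $\Phi_0(e^{-it})$ to $\Phi_1(e^{-it})$ does not meet $(-\infty,0]$.*

*(ii) $\Phi_j(1)=0$ and $\Phi_j'(1)<0$ for $j=0,1$.*

*(iii) $\Phi_0(-1)>0$, and either $\Phi_1(-1)>0$ or $-1$ is a simple zero of $\Phi_1$.*

*Then there is a real polynomial $\Lambda$ such that $\nu=e^\Lambda$ satisfies*

$$
\operatorname{Re}\nu>0,\qquad\operatorname{Re}(\Phi_0/\nu)\ge0,\qquad\operatorname{Re}(\Phi_1/\nu)\ge0\qquad\text{on }|\zeta|=1. \tag{8}
$$

*Proof.* For $0<t<\pi$, let $\varphi_j(t)\in(-\pi,\pi)$ be the argument of $\Phi_j(e^{-it})$. Dividing by $t$ or $\pi-t$ at a simple zero shows that $\varphi_j$ extends to a $C^1$ function on $[0,\pi]$. Its endpoint values are
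$$\varphi_j(0)=\pi/2,\qquad\varphi_0(\pi)=0,\qquad\varphi_1(\pi)\in\{0,\pm\pi/2\}.$$

A segment that misses the origin subtends an angle less than $\pi$. So (i) gives $|\varphi_0-\varphi_1|<\pi$, and therefore

$$
\phi_-:=\max(0,\varphi_0,\varphi_1)-\frac\pi2\;<\;\phi_+:=\min(0,\varphi_0,\varphi_1)+\frac\pi2 .
$$

At each endpoint we have $\phi_-\le0\le\phi_+$, and at most one of the two functions vanishes. Both have one-sided derivatives there. Hence $L_\pm=\phi_\pm/\sin t$ extend to continuous maps $[0,\pi]\to[-\infty,\infty]$, with $L_-<L_+$ everywhere.

The function $\tan\big(\frac12(\arctan L_-+\arctan L_+)\big)$ is finite, continuous, and strictly between $L_-$ and $L_+$. By compactness and the Weierstrass theorem, some real polynomial $P$ satisfies $L_-<P(\cos t)<L_+$ on $[0,\pi]$.

Now $\phi(t)=\sin t\,P(\cos t)$ is a sine polynomial. So $\phi(t)=\operatorname{Im}\Lambda(e^{-it})$ for a real polynomial $\Lambda$. On $(0,\pi)$ we have $\phi_-<\phi<\phi_+$, which means $|\phi|<\pi/2$ and $|\varphi_j-\phi|<\pi/2$. Also $\phi(0)=\phi(\pi)=0$. Continuity and complex conjugation give (8). $\square$

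## 4. The symbols of the schemes

On sequences whose first $k$ terms vanish, $\mathcal D$ acts as the power series

$$
\delta=\sum_{j=1}^k\frac{(1-\zeta)^j}{j}\quad\text{for (B)},\qquad
\delta=(1-\zeta)+E\sum_{j=2}^k\frac{(1-\zeta)^j}{j}\quad\text{for (F)}.
$$

From now on, $\Phi_0=\delta$ and $\Phi_1=\delta(1+\omega E)$.

**Proposition 6.** *For methods (B) and (F), there is a real polynomial $\Lambda$ such that $\nu=e^\Lambda$ satisfies (8). For (B) with $s=1$ and $k\le2$, one can take $\nu=1$.*

*Proof.* **Step 1: the predictor.** Put $x=(1-\zeta)/(1+\zeta)$ and $w=r/\beta$. Then

$$
w=\frac{x(x+\sigma')}{(x+\sigma)^2},\qquad
\sigma'=\begin{cases}\sigma,&s=1,\\ 2\sigma/(1+\sigma^2),&s=2,\end{cases}\qquad\sigma\le\sigma'<2\sigma .
$$

For $\zeta=e^{-it}$ with $0<t<\pi$, we have $x=iy$ with $y=\tan(t/2)>0$. The partial fraction expansion
$$\frac1w=1+\frac{\sigma^2}{\sigma'x}-\frac{(\sigma'-\sigma)^2}{\sigma'(x+\sigma')}$$
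gives

$$
\operatorname{Re}\frac1w=1-\frac{(\sigma'-\sigma)^2}{\sigma'^2+y^2}\ge\frac34,\qquad
\operatorname{Im}\frac1w=-\frac{\sigma^2}{\sigma'y}+\frac{(\sigma'-\sigma)^2y}{\sigma'(\sigma'^2+y^2)}<0 .
$$

Thus $\psi=\arg w\in(0,\pi/2)$. Since $\operatorname{Re}(1/w)=\cos\psi/|w|$, we obtain

$$
|w|\le A\cos\psi,\qquad\text{where one may take}\quad A=\begin{cases}4/3&\text{always},\\ 1&\text{if }s=1,\\ 9/8&\text{if }t\ge\pi/3.\end{cases} \tag{9}
$$

For the last case we need $9(\sigma'-\sigma)^2\le\sigma'^2+\frac13$ when $s=2$. With $S=\sigma^2$, this reads
$$27S(1-S)^2\le12S+(1+S)^2.$$
For $\frac13\le S\le1$ it follows from $27(1-S)^2\le12$. For $S\le\frac13$, the right side minus the left side is
$$1-13S+55S^2-27S^3\ge1-13S+46S^2>0.$$

The points of the segment in Lemma 5(i) are

$$
\delta(1+\omega'E)=(1+\omega')\,\delta\,(1-\rho w^k),\qquad\rho=\frac{\beta^k\omega'}{1+\omega'},\qquad0\le\omega'\le\omega .
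$$

Condition (4) gives $\rho\le1$, and (5) gives $\rho<1$. Condition (ii) of Lemma 5 holds for both methods, since $\delta(1)=0$, $\delta'(1)=-1$ and $E(1)=1$.

**Step 2: method (F).** Here $|r|\le\beta$ on the circle, and
$$(1-\zeta)E=(1-\theta)\zeta\sum_{j=1}^kr^j.$$
Using $1-\theta\le2\sigma$ and $\sum_{j=2}^k2^{j-2}/j\le2^{k-2}$, we find
$$\Big|\frac{\delta}{1-\zeta}-1\Big|\le\eta:=k2^{k-1}\sigma\beta^k .$$

By (5), $\eta^2+\rho^2<1$. So $\delta(1-\rho w^k)$ is nonzero for $0<t\le\pi$, and it has an argument of modulus at most
$$\pi/2+\arcsin\eta+\arcsin\rho<\pi.$$
This gives (i) and (iii), and Lemma 5 applies.

**Step 3: the BDF symbols.** From here on we consider method (B). Put $v=1-e^{-it}$ and $X=|v|^2=v+\bar v\in(0,4)$. Then $v^{j+1}=X(v^j-v^{j-1})$. This recurrence gives $\operatorname{Im}\delta=P_k(X)\sin t$, where

$$
\begin{aligned}
&P_1=1,\qquad P_2=1+\tfrac X2,\qquad P_3=1+\tfrac X6+\tfrac{X^2}3,\qquad 12P_4=12+X(3X^2-2X+2),\\
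&60P_5=60+12X^2(X-1)^2+X(3X^2-10X+10),\\
&60P_6=(10X^3+12X^2+17X)(X-2)^2+(22X^2-58X+60).
\end{aligned}
$$

The quadratics $3X^2-2X+2$, $3X^2-10X+10$ and $22X^2-58X+60$ have negative discriminants. Hence $\operatorname{Im}\delta>0$.

For $k=6$, the recurrence also gives
$$2\operatorname{Re}\delta=X^4\big(\tfrac34-\tfrac45X+\tfrac16X^2\big).$$
This is positive for $0<X\le1$, that is, for $t\le\pi/3$.

We use the classical $A(\vartheta_k)$-stability of BDF$k$ [15, §V.2]. It states that $|\arg\delta|\le\pi-\vartheta_k$, with
$$\vartheta_1=\vartheta_2=90^\circ,\quad\vartheta_3>86^\circ,\quad\vartheta_4>73^\circ,\quad\vartheta_5>51^\circ,\quad\vartheta_6>17^\circ.$$
Together with (9), this shows that for each $t\in(0,\pi)$,

$$
0<\arg\delta\le\pi-\vartheta,\quad|w|\le A\cos\psi,\qquad\text{with }(\vartheta,A)=(45^\circ,\tfrac43)\text{ or }(17^\circ,\tfrac98). \tag{10}
$$

The second pair is needed only for $k=6$ and $t\ge\pi/3$.

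**Step 4: condition (i) for (B).** Suppose that $\delta(1-\rho w^k)\in(-\infty,0]$. By (10), $1-\rho w^k$ is then zero or has its argument in $[\vartheta,\pi)$.

In particular, $\rho>0$ and $\sin k\psi\le0$. Hence $\pi/k\le\psi<\pi/2$, which is impossible for $k\le2$.

Moreover, $\operatorname{Im}\big(e^{-i\vartheta}(1-\rho w^k)\big)\ge0$. With $\rho\le1$ and (10), this gives

$$
\sin\vartheta\le A^kZ(\psi),\qquad Z(\psi)=\cos^k\psi\,\sin(k\psi-\pi-\vartheta).
$$

Since $Z(\pi/k)<0=Z(\pi/2)$, the positive maximum of $Z$ on $[\pi/k,\pi/2]$ is attained at an interior point $\psi_*$. We have
$$Z'(\psi)=k\cos^{k-1}\psi\,\cos((k+1)\psi-\pi-\vartheta),$$
and $(k+1)\psi_*-\pi-\vartheta>-\pi/2$. It follows that $(k+1)\psi_*-\pi-\vartheta\ge\pi/2$ and $Z(\psi_*)=\cos^{k+1}\psi_*$. Thus

$$
\sin\vartheta\le A^k\cos^{k+1}\psi_*,\qquad\frac{270^\circ+\vartheta}{k+1}\le\psi_*<90^\circ. \tag{11}
$$

For the first pair in (10), $\psi_*\ge45^\circ$. Then
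$$A^k\cos^{k+1}\psi_*\le\big(4/(3\sqrt2)\big)^k\sin45^\circ<\sin45^\circ.$$
For the second pair, $k=6$ and $\psi_*\ge41^\circ$. Then
$$A^k\cos^{k+1}\psi_*\le(9/8)^6(0.755)^7<0.285<\sin17^\circ.$$
Both contradict (11). So (i) holds.

**Step 5: condition (iii) for (B).** We have $\delta(-1)>0$. Near $\zeta=-1$,
$$w=1+(\sigma'-2\sigma)x^{-1}+O(x^{-2}),\qquad x^{-1}=\frac{1+\zeta}{1-\zeta}.$$
So $1-\rho w^k$ is positive at $-1$ if $\rho<1$, and has a simple zero there if $\rho=1$. Lemma 5 now applies.

**Step 6: the case $s=1$, $k\le2$.** For $0<t<\pi$ we have $\operatorname{Re}\delta\ge0$, $\operatorname{Im}\delta>0$, $|w|\le1$ and $\operatorname{Im}w^k\ge0$. Hence

$$
\operatorname{Re}\big[\delta(1-\rho w^k)\big]=\operatorname{Re}\delta\,(1-\rho\operatorname{Re}w^k)+\rho\operatorname{Im}\delta\operatorname{Im}w^k\ge0 .
$$

So $\nu=1$ satisfies (8). $\square$

## 5. The limiter and the stability estimate

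A nonconstant multiplier requires the diffusion coefficient to change slowly from step to step. Deducing this from the error estimate by inverse inequalities would impose a mesh condition. The limiter enforces it directly. The next lemma shows that the limiter costs only a fixed factor in accuracy.

**Lemma 7.** *Let $x^n,\bar x^n,y^n$ be real sequences such that, for $n\ge1$,*
$$|\bar x^n-\bar x^{n-1}|\le\varepsilon/2,\qquad y^n=\operatorname{median}\{y^{n-1}-\varepsilon,\ x^n,\ y^{n-1}+\varepsilon\}.$$
*Then*

$$
\sum_{n=1}^J|y^n-\bar x^n|^2\le4\sum_{n=1}^J|x^n-\bar x^n|^2+\frac2{3\varepsilon}|y^0-\bar x^0|^3 .
$$

*Proof.* Put $b_n=|y^n-\bar x^n|$ and $d_n=|x^n-\bar x^n|$. By convexity of the cube on $[0,\infty)$,

$$
b_n^2+\frac2{3\varepsilon}(b_n^3-b_{n-1}^3)\le b_n^2\Big(1+\frac2\varepsilon(b_n-b_{n-1})\Big).
$$

We claim that the right side is at most $4d_n^2$. Summation then proves the lemma.

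If $b_n\le d_n$, the claim follows from $b_n-b_{n-1}\le3\varepsilon/2$.

If $b_n>d_n$, assume by symmetry that $y^n>\bar x^n$. Then $y^n>x^n$, which forces $y^n=y^{n-1}-\varepsilon$. Hence $b_n\le b_{n-1}-\varepsilon/2$, and the right side is nonpositive. $\square$

Fix $\nu=\sum_j\nu_j\zeta^j$ as in Proposition 6, and let $\nu_*=\min_{|\zeta|=1}\operatorname{Re}\nu>0$. Since $\nu$ is entire, we can choose $\varepsilon_0>0$ with

$$
\sum_{j\ge1}|\nu_j|\,(e^{j\varepsilon_0/2}-1)\le\nu_*/2. \tag{12}
$$

**Lemma 8.** *Assume (C) and $\kappa_-\le\kappa^n\le\kappa_+$. Assume also that $\nu=1$, or that $|\log(\kappa^n/\kappa^{n-1})|\le\varepsilon_0$ a.e. for all $n\ge1$. Let $e^n\in Q_h$ vanish for $n<k$ and satisfy, for $n\ge k$ and $q\in Q_h$,*

$$
\big(\ell(\delta e)^n+W(\delta Ee)^n,q\big)+\tau(\kappa^n\nabla e^n,\nabla q)=(b^n,q)+\tau\langle F^n,q\rangle . \tag{13}
$$

*Then, for $k\le J\le N$,*

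$$
\mathcal N_J:=\max_{n\le J}\|e^n\|^2+\tau\sum_{n\le J}\|\nabla e^n\|^2\le C\Big(\sum_{n=k}^J\|b^n\|\Big)^2+C\tau\sum_{n=k}^J\|F^n\|_{Q^*}^2 .
$$

*Proof.* Put $z=\nu e$. Test (13) with $q=z^n$ and sum over $n\le J$.

By (C), the forms
$$B_1(q,q')=\omega^{-1}(Wq,q'),\qquad B_0(q,q')=(\ell q,q')-B_1(q,q')$$
are symmetric and positive semidefinite on $Q_h$. By (8) and Lemma 4, the first term of (13) contributes

$$
\sum_{j=0}^1\sum_{n\le J}B_j\big(((\Phi_j/\nu)z)^n,z^n\big)\ge\gamma\,(\ell z^J,z^J).
$$

For the second term, put $Y^n=\sqrt{\kappa^n}\,\nabla e^n$. Then

$$
\sum_{n\le J}(\kappa^n\nabla e^n,\nabla z^n)=\sum_{n\le J}(Y^n,(\nu Y)^n)+\sum_{n\le J}\sum_{j=1}^n\nu_j\Big(Y^n,\big(\sqrt{\kappa^n/\kappa^{n-j}}-1\big)Y^{n-j}\Big).
$$

By Parseval's identity, the first sum on the right is at least $\nu_*\sum_{n\le J}\|Y^n\|^2$. The second sum vanishes if $\nu=1$. Otherwise, (12) and the Cauchy–Schwarz inequality bound its modulus by $\frac12\nu_*\sum_{n\le J}\|Y^n\|^2$. Therefore

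$$
\gamma(\ell z^J,z^J)+\frac{\nu_*\kappa_-}2\,\tau\sum_{n\le J}\|\nabla e^n\|^2\le\max_{n\le J}\|z^n\|\sum_{n=k}^J\|b^n\|+C\tau\sum_{n=k}^J\|F^n\|_{Q^*}\|\nabla z^n\| .
$$

Both $\nu$ and $1/\nu$ have summable coefficients. Hence
$$\sum_{n\le J}\|\nabla z^n\|^2\le C\sum_{n\le J}\|\nabla e^n\|^2,\qquad\max_{n\le J}\|e^n\|\le C\max_{n\le J}\|z^n\|.$$
Use the preceding estimate at every index up to $J$, take the maximum, and apply Young's inequality. $\square$

## 6. Proof of Theorem 1

Write $p_*^n=p(t_n)$, $u_*^n=u(t_n)$, $m_*^n=m(t_n)$ and $\kappa_*^n=\kappa(\operatorname{div}u_*^n)$. For $H$-valued sequences, put
$$|y|_{BV}=\|y^0\|+\sum_{n=1}^N\|\Delta y^n\|.$$
This dominates $\max_n\|y^n\|$.

**Step 1: predictor estimates.** Convolution commutes with $\Delta$, so (2) gives

$$
|y-\hat y|_{BV}\le\Gamma\Big(\|\Delta^ky^k\|+\sum_{n=k+1}^N\|\Delta^{k+1}y^n\|\Big). \tag{14}
$$

In particular,

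$$
|\hat y|_{BV}+\sum_{n=k}^N\|\mathcal Dy^n\|\le C|y|_{BV}. \tag{15}
$$

If $y^n=y(t_n)$ with $y\in W^{k+1,1}(0,T;H)$, then
$$\|\Delta^ky^k\|\le\tau^k\sup_t\|y^{(k)}\|,\qquad\|\Delta^{k+1}y^n\|\le C\tau^k\int_{t_{n-k-1}}^{t_n}\|y^{(k+1)}\|\,dt .$$
Hence (14) yields

$$
|y-\hat y|_{BV}\le C\tau^k\|y\|_{W^{k+1,1}(H)}. \tag{16}
$$

**Step 2: the error equation.** Split $p^n-p_*^n=e^n+\xi^n$, where $e^n=0$ for $n<k$ and $e^n=p^n-\Pi(t_n)$ for $n\ge k$. Then $\hat e=Ee$, and

$$
|\xi|_{BV}+\max_{n\ge k}\|\nabla\xi^n\|\le C\mathcal E. \tag{17}
$$

Put $\chi^n=R_hu_*^n-u_*^n$ and $\upsilon=\hat\xi+\hat p_*-p_*$. Then $\hat p-p_*=Ee+\upsilon$. By (15)–(17), $|\upsilon|_{BV}\le C\mathcal E$.

Subtracting the elasticity equations in (1) and (6) gives
$$u^n-u_*^n=\chi^n+T_h\big((Ee)^n+\upsilon^n\big).$$
Since $E(0)=0$ and $E$ has summable coefficients,

$$
\|u^n-u_*^n\|_V\le C\mathcal E+C\max_{j<n}\|e^j\|\qquad(0\le n\le N). \tag{18}
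$$

The definition of $m^n$ now gives

$$
m^n-m_*^n=\ell e^n+W(Ee)^n+\Theta^n,\qquad\Theta=\alpha\operatorname{div}\chi+\ell\xi+W\upsilon,
$$

and $|\Theta|_{BV}\le C\mathcal E$.

Subtracting the flow equations shows that $e$ satisfies (13) with

$$
\begin{aligned}
b^n&=\big(\tau\dot m(t_n)-\mathcal Dm_*^n\big)-\mathcal D\Theta^n,\\
\langle F^n,q\rangle&=-\big(\kappa^n\nabla\xi^n+(\kappa^n-\kappa_*^n)\nabla p_*^n,\ \nabla q\big).
\end{aligned}
$$

**Step 3: consistency.** For every $k$, the formula $\tau^{-1}\sum_{j=1}^k\Delta^j/j$ differentiates polynomials of degree at most $k$ exactly. Taylor's theorem therefore gives

$$
\Big\|\tau\dot m(t_n)-\sum_{j=1}^k\frac1j\Delta^jm_*^n\Big\|\le C\tau^k\int_{t_{n-k}}^{t_n}\|m^{(k+1)}\|\,dt. \tag{19}
$$

For method (F), $\mathcal Dm_*^n$ contains the additional term $\sum_{j=2}^k\frac1j\Delta^j(\hat m_*-m_*)^n$. By (16), its norms sum to $O(\tau^k)$. Applying (15) to $\Theta$, we obtain for both methods

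$$
\sum_{n=k}^N\|b^n\|\le C\mathcal E. \tag{20}
$$

Under the alternative assumption $m\in H^{k+1}(0,T;Q^*)$ for (B), move the first bracket of $b^n$ into $\tau F^n$. By (19) in the $Q^*$ norm, this adds $O(\tau^{2k})$ to the bound for $\tau\sum_n\|F^n\|_{Q^*}^2$.

**Step 4: the nonlinearity.** We claim that

$$
\tau\sum_{n=1}^J\|\kappa^n-\kappa_*^n\|^2\le C\|u^0-u_*^0\|_V^2+C\tau\sum_{n=1}^J\|u^n-u_*^n\|_V^2. \tag{21}
$$

In case (a), this follows from the Lipschitz continuity of $\kappa$.

In case (b), apply Lemma 7 at almost every point of $\Omega$, with
$$x^n=\log\kappa(\operatorname{div}u^n),\qquad\bar x^n=\log\kappa_*^n,\qquad y^n=\log\kappa^n.$$
Its hypothesis holds because $K\tau\le\varepsilon/2$. For the same reason, the initial term satisfies
$$\frac{2\tau}{3\varepsilon}|y^0-\bar x^0|^3\le\frac{\log(\kappa_+/\kappa_-)}{3K}\,|x^0-\bar x^0|^2.$$
The logarithm is bi-Lipschitz on $[\kappa_-,\kappa_+]$. Integration over $\Omega$ therefore gives (21).

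**Step 5: conclusion.** Combine (17), (18), (21) and the $L^\infty$ bound on $\nabla p$. This gives

$$
\tau\sum_{n=k}^J\|F^n\|_{Q^*}^2\le C\mathcal E^2+C\tau\sum_{n<J}\mathcal N_n .
$$

Lemma 8 applies in case (a) because $\nu=1$. It applies in case (b) because of (7) and $\varepsilon\le\varepsilon_0$. With (20), it yields

$$
\mathcal N_J\le C\mathcal E^2+C\tau\sum_{n<J}\mathcal N_n .
$$

The sum does not contain $\mathcal N_J$. So the discrete Gronwall lemma gives $\mathcal N_N\le Ce^{CT}\mathcal E^2$ with no further condition on $\tau$. Together with (17) and (18), this proves Theorem 1. $\square$

## 7. Proofs of the sharpness results

**Proof of Theorem 2.** For real $\zeta\in[-1,1]$, define the symmetric form

$$
\mathcal K(\zeta)(q,q')=\delta(\zeta)\big[(c_0q,q')+E(\zeta)(S_hq,q')\big]+\tau\kappa(\nabla q,\nabla q')
$$

on $Q_h$, and write $\mathcal K(\zeta)=\sum_i\mathcal K_i\zeta^i$. For $i\ge1$, the forms $\mathcal K_i$ do not contain the diffusion term. Their norms on $H\times H$ therefore satisfy $\sum_{i\ge1}i\|\mathcal K_i\|\le C$, uniformly in $h$ and $\tau$.

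We have $E(-1)=1-\beta^k$ and $\omega_*(\beta^k-1)>1$. So there are $v_0\in V$, $q_0\in Q$ and $\zeta_*\in(-1,0)$ with

$$
(c_0q_0,q_0)+E(\zeta_*)\frac{(\alpha q_0,\operatorname{div}v_0)^2}{a(v_0,v_0)}<0 .
$$

In particular $E(\zeta_*)<0$, while $\delta(\zeta_*)>0$. Approximate $v_0$ in $V_h$ and $q_0$ in $Q_h$, and use (3). It follows that $\mathcal K(\zeta_*)$ has a negative direction for all small $h$ and $\tau$.

Since $\mathcal K(0)$ is positive definite, there are $\zeta_0\in(\zeta_*,0)$ and $q\in Q_h$ with $\|q\|=1$ and $\mathcal K(\zeta_0)(\cdot,q)=0$.

For the data in the theorem, (6) says that $\sum_{j\le n}\mathcal K_{n-j}(p^j,q)$ equals $\tau$ if $n=k$, and $0$ otherwise. Multiply by $\zeta_0^n$ and sum over $n\le N$. This gives

$$
\tau\zeta_0^k=\sum_{j\le N}\ \sum_{i\le N-j}\zeta_0^{i+j}\mathcal K_i(p^j,q)=-\sum_{j\le N}\ \sum_{i>N-j}\zeta_0^{i+j}\mathcal K_i(p^j,q).
$$

The modulus of the right side is at most $C|\zeta_0|^{N+1}\max_j\|p^j\|$. Hence
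$$\max_j\|p^j\|\ge C^{-1}\tau\,|\zeta_*|^{-(N+1-k)}.$$
This is the assertion, with $R=1/|\zeta_*|$. $\square$

**Proof of Theorem 3.** Condition (4) was checked in Section 2. The Taylor coefficients of $(1-\theta^2\zeta)/(1-\theta\zeta)^2$ are $\theta^j(j+1-j\theta)\ge0$. Hence
$$\Gamma=G(1)=\sigma^{-k}=(k(1+\omega))^{k/2}.$$

For the converse we may assume $\omega\ge8$, since $\Gamma\ge1$. The function $\omega E/4$ vanishes at $0$, and by hypothesis it omits $(-\infty,-\frac14]$ on the unit disc. The Koebe function $\zeta/(1-\zeta)^2$ maps the disc conformally onto the complement of this ray. Schwarz's lemma therefore gives

$$
|E(x)|\le\frac4\omega\,\frac{x}{(1-x)^2}\qquad(0\le x<1).
$$

At $x=1-\sqrt{8/\omega}$ we obtain $|E(x)|\le\frac12$. Consequently,

$$
\Gamma\ge|G(x)|=\frac{|1-E(x)|}{(1-x)^k}\ge\frac12\Big(\frac\omega8\Big)^{k/2}.\qquad\square
$$
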